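\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rev}{\widetilde}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[$q$-Markoff injectivity over all balanced sequences]
{The $q$-analog of the Markoff injectivity conjecture\\ over the language of all balanced sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

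\subjclass[2020]{Primary 11J06; Secondary 68R15, 05A30}

\begin{abstract}
Labb\'e and Lapointe proved that the $q$-Markoff polynomial $\mu_q(w)_{12}$ increases coefficientwise along the language of any one balanced sequence. They conjectured that $w\mapsto\mu_q(w)_{12}$ is injective on the set of all balanced words, and the case of Christoffel words was later settled by Labb\'e, Lapointe and Steiner. We prove the conjecture, and we determine for every pair of balanced words how their polynomials compare coefficientwise. It follows that injectivity persists when $q$ is replaced by any positive real number that is not an algebraic integer. At $q=1$, we prove injectivity on the balanced words of each given length.
\end{abstract}

\maketitle

\section{Introduction}

The Markoff numbers are the coordinates of the positive integer solutions of $x^2+y^2+z^2=3xyz$. The uniqueness conjecture, which goes back to Frobenius and is still open, asserts that a solution is determined up to order by its largest coordinate \cite{Aig}. It can be phrased with words. Let $\mu$ be the monoid homomorphism on $\{0,1\}^*$ given by
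\[
\mu(0)=\mat2111,\qquad \mu(1)=\mat5221 .
\]
The Markoff numbers are the entries $\mu(w)_{12}$ with $w$ a Christoffel word, and the conjecture says that distinct Christoffel words give distinct entries \cite[\S3.3]{Reu}.

A finite word is \emph{balanced} if the numbers of $1$'s in any two of its factors of equal length differ by at most one. The balanced words are the factors of Christoffel words, and they form the language of all balanced sequences. Lapointe and Reutenauer \cite{LR} showed that $w\mapsto\mu(w)_{12}$ is injective on the factors of one Christoffel word, and conjectured that it is injective on all balanced words.

\subsection{$q$-analogs}
Building on the $q$-rationals of \cite{MGO}, Leclere and Morier-Genoud \cite{LMG} deformed $\mu$ into the homomorphism $\mu_q$ given by
\[
A=\mu_q(0)=\mat{q+q^2}{1}{q}{1},\qquad
B=\mu_q(1)=\mat{q+2q^2+q^3+q^4}{1+q}{q+q^2}{1}.
\]
We put $f(w)=\mu_q(w)_{12}$. For Laurent polynomials, we write $P\preceq P'$ if $P'-P$ has nonnegative coefficients, and $P\prec P'$ if in addition $P\ne P'$.

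The main theorem of Labb\'e and Lapointe \cite{LL} states that $f(u)\prec f(v)$ when $u$ and $v$ are factors of \emph{the same} balanced sequence and $u$ precedes $v$ in radix order (by length, then lexicographically). They gave examples where this fails for factors of different sequences, and proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.3]{LL}}]\label{conj}
The map $f$ is injective on the set of balanced words.
\end{conjecture}

The \emph{type} of a word $w$ is the pair $(|w|,|w|_1)$ formed by its length and its number of $1$'s. Labb\'e, Lapointe and Steiner \cite[Proposition 2.3]{LLS} proved that, for arbitrary words, the value of $f(w)$ at $q=e^{i\pi/3}$ determines the type of $w$. This gives injectivity on Christoffel words, since there is at most one of each type. It does not separate balanced words of the same type.

\subsection{Main results}
We first settle Conjecture~\ref{conj}.

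\begin{maintheorem}\label{thmA}
The map $w\mapsto\mu_q(w)_{12}$ is injective on the set of all balanced words.
\end{maintheorem}

Next we remove from the theorem of \cite{LL} the hypothesis that the two words lie in a common sequence. For a nonempty word $w=w_1\cdots w_n$, let
\[
\|w\|=|w|+|w|_1,\qquad d(w)=2\|w\|-2-w_n .
\]
We will see that $d(w)$ is the degree of $f(w)$.

\begin{maintheorem}\label{thmB}
Let $u$ and $v$ be distinct nonempty balanced words.
\begin{enumerate}[\rm(1)]
\item Suppose that their types differ, and name them so that $d(u)<d(v)$, or $d(u)=d(v)$ and $|u|<|v|$. If $|u|+u_1\le|v|+v_1$, then $f(u)\prec f(v)$. Otherwise $f(u)$ and $f(v)$ are incomparable.
\item Suppose that their types are equal, and name them so that $u=\pi0u'\sigma$ and $v=\pi1v'\sigma$, where $\sigma$ is their longest common suffix. If $u'$ ends with $1$, then $f(u)\prec f(v)$. If $u'$ ends with $0$, then
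\[
f(u)\prec f(v)\ \text{ when }|\sigma|\ge|\pi|+2,\qquad f(v)\prec f(u)\ \text{ when }|\sigma|<|\pi|,
\]
and the two polynomials are incomparable when $|\sigma|-|\pi|\in\{0,1\}$.
\end{enumerate}
In every incomparable case, the leading coefficient of $f(v)-f(u)$ is $\pm1$, and its lowest nonzero coefficient has the opposite sign.
\end{maintheorem}

This has two consequences for real values of $q$.

\begin{maincorollary}\label{cor1}
For balanced words $u$ and $v$, we have $f(u)\prec f(v)$ if and only if $f(u)|_{q=\gamma}<f(v)|_{q=\gamma}$ for all $\gamma>0$.
\end{maincorollary}

\begin{maincorollary}\label{cor2}
Let $\gamma>0$ be a real number that is not an algebraic integer, for instance a rational number that is not an integer. Then $w\mapsto\mu_q(w)_{12}|_{q=\gamma}$ is injective on the set of all balanced words.
\end{maincorollary}

Corollary~\ref{cor2} does not apply to $\gamma=1$, and we do not prove the conjecture of Lapointe and Reutenauer. We obtain the following part of it.

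\begin{maintheorem}\label{thmC}
On the balanced words of length $n$, the map $w\mapsto\mu(w)_{12}$ is strictly increasing for the lexicographic order of the sequences
\[
(|w|_1,\ 1-w_n,\ w_1,\ 1-w_{n-1},\ w_2,\ \dots).
\]
If two distinct balanced words have the same value $\mu(\cdot)_{12}$, then one of them is strictly shorter than the other and has strictly larger degree $d$.
\end{maintheorem}

For Christoffel words, Theorem~\ref{thmB} contains coefficientwise versions of Aigner's fixed numerator, denominator and sum inequalities, which were proved at $q=1$ in \cite{RS,LPTV,LLRS,McS}.

Several of our tools come from earlier work. The effect on $f$ of a flip $01\mapsto10$ in a balanced word was computed in \cite{LR,LL}. The sign of a flip in an arbitrary word, the reversal of a block, and the minimality of powers of Christoffel words are due at $q=1$ to Lagisquet, Pelantov\'a, Tavenas and Vuillon \cite{LPTV}. Proposition~\ref{prop:min} adapts their argument. The description of balanced words by an arrangement of lines is used in \cite{BP}. What makes Theorem~\ref{thmA} work is that flips at different positions contribute polynomials of different valuations.

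Section~\ref{sec:bal} joins two balanced words of the same type by a chain of flips. Section~\ref{sec:flips} follows $f$ along the chain and proves Theorem~\ref{thmA}. Section~\ref{sec:ext} studies the extremal words of a given type. Sections~\ref{sec:same} and~\ref{sec:diff} compare words of equal and of different types. The remaining results are proved in Section~\ref{sec:proofs}.

\section{Balanced words}\label{sec:bal}

\subsection{Heights and lines}
We write $\rev w$ for the reversal of $w$, and $H_w(i)=|w_1\cdots w_i|_1$. For words of the same type, $u\le v$ means $H_u\le H_v$ pointwise. A word $w$ is balanced if and only if
\[
H_w(i)=\lfloor\alpha i+\rho\rfloor\qquad(0\le i\le|w|)
\]
for some $\alpha\in[0,1]$ and $\rho\in[0,1)$, and $\alpha$ can be taken irrational \cite[Theorem 2.1.13 and Proposition 2.1.17]{Lot}. We call $(\alpha,\rho)$ a \emph{line} of $w$. The set of lines of $w$ has nonempty interior.

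For a type $V=(n,k)$, let $c=c(V)$ be the word with heights $\lfloor ik/n\rfloor$. It is a power of a Christoffel word, and $c(0,0)$ is the empty word $\varepsilon$. It begins with $0$ if $k<n$ and ends with $1$ if $k>0$. Its reversal has heights $\lceil ik/n\rceil$. The words $c0$, $0\rev c$ and $\rev c1$ are balanced, being factors of $cc$ or $\rev c\,\rev c$ when $0<k<n$.

A line of a word of type $(n,k)$ satisfies $ik/n\le\alpha i+\rho<ik/n+1$ for $0\le i\le n$. Hence
\begin{equation}\label{eq:between}
c(V)\le w\le\rev c(V)\qquad\text{for every balanced word $w$ of type $V$.}
\end{equation}

\subsection{Chains of flips}
A \emph{flip} at position $i=|x|+1$ exchanges the words $\rev x01y$ and $\rev x10y$. It changes only the height at $i$. Two words are \emph{compatible} if one is a prefix of the other.

\begin{lemma}\label{lem:chain}
Let $u,v$ be balanced words of type $(n,k)$, and let $\epsilon=H_v-H_u$. Then $\epsilon$ takes values in $\{0,\pm1\}$ and changes sign at most once. There is a chain of balanced words from $u$ to $v$ that flips each position $i$ with $\epsilon(i)\neq0$ once, and no other position. At the flip at $i$, the words $x$ and $y$ are compatible, and
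\[
|x|_1=\lfloor ik/n\rfloor,\qquad |y|_1=\lfloor(n-i)k/n\rfloor .
\]
\end{lemma}

\begin{proof}
Choose interior lines $(\alpha_u,\rho_u)$ of $u$ and $(\alpha_v,\rho_v)$ of $v$. We may assume that the segment joining them avoids the finitely many points where two of the numbers $\alpha i+\rho$, $0\le i\le n$, are integers. A nonzero $\epsilon(i)$ has the sign of $(\alpha_v-\alpha_u)i+\rho_v-\rho_u$, so $\epsilon$ changes sign at most once.

Along the segment, $\alpha i+\rho$ is monotone and stays in $[ik/n,ik/n+1)$. So it crosses an integer at most once, and it does so exactly when $\epsilon(i)\ne0$. In that case $ik/n\notin\Z$, and the integer is $K=\lfloor ik/n\rfloor+1$. At the crossing, the other heights satisfy $H(i-1)=K-1$, $H(i+1)=K$ and
\[
H(i-r)+H(i+r)=\lfloor K-r\alpha\rfloor+\lfloor K+r\alpha\rfloor=2K-1\qquad(1\le r\le\min(i,n-i)).
\]
This gives the assertions on $x$ and $y$.
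\end{proof}

We always use a chain constructed in this way. A position $l$ is \emph{positive} or \emph{negative} according to the sign of $\epsilon(l)$, and its \emph{depth} is $\min(l,n-l)$.

\begin{lemma}\label{lem:cross}
Suppose that the first position where $\epsilon\neq0$ is a positive position $i$, and that the last one is a negative position $n-j$. Let $M=\max(i,j)$. Then every positive position is at distance more than $M$ from every negative position. Moreover, there is a word $s$ of length $M-1$ that is compatible with $x$ and with $y$ at every flip of the chain.
\end{lemma}

\begin{proof}
We have $\alpha_v<\alpha_u$. Let $1\le r\le M$. Consider the factors of length $r$ ending at position $i$ if $r\le i$, and those starting at position $n-j+1$ otherwise. They contain some number $b_r$ of $1$'s in $u$, and $b_r+1$ in $v$. Therefore
\[
b_r<r\alpha_v<r\alpha_u<b_r+1 .
\]
So every factor of length $r$ of every word in the chain has $b_r$ or $b_r+1$ letters $1$.

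Between a positive and a negative position, $u$ has two more $1$'s than $v$. This proves the first assertion. If $p$ is a prefix of $y$ of length $r-1$, then $0p$ and $1p$ both occur in the chain, so $|p|_1=b_r$. The same holds for the prefixes of $x$. We take for $s$ the word with $H_s(r-1)=b_r=\lfloor r\alpha_u\rfloor$.
\end{proof}

\section{Flips and injectivity}\label{sec:flips}

From now on, $T,W,Y,Z$ denote the images under $\mu_q$ of words $t,w,y,z$. We extend $\preceq$ entrywise to matrices, and note that $A\preceq B$. Let $e_1,e_2$ be the standard column vectors, and put
\[
[3]=1+q+q^2,\qquad \Phi=q+q^4,\qquad J=\mat01{-q}0 .
\]
Direct computation gives
\begin{gather}
BA-AB=\Phi J,\qquad AJA=q^2J,\qquad BJB=q^4J,\label{eq:J}\\
BJA=q^2\mat{q^3}{[3]}01,\qquad AJB=-q^2\mat{q^3}0{q[3]}1 .\label{eq:mis}
\end{gather}
The identities \eqref{eq:J} are those of \cite{LL}. They imply $\mu_q(\rev p)J\mu_q(p)=q^{2\|p\|}J$ for every word $p$. With $Q=\operatorname{diag}(q,1)$, we have $\mu_q(\rev z)=Q^{-1}Z^{\mathsf T}Q$, as one checks on letters (see also \cite{LLS}). So reversal preserves the diagonal entries, and
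\begin{equation}\label{eq:rev}
Z_{21}=qf(\rev z),\qquad \mu_q(\rev z)-Z=\bigl(f(\rev z)-f(z)\bigr)J .
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $z$ be a word.
\begin{enumerate}[\rm(a)]
\item We have $qZ_{12}\preceq Z_{11}$ and $q^2Z_{12}\preceq Z_{11}$. If $z$ ends with $1$, then
\[
Z_{11}+(1-2q)Z_{12}\succeq(1-q+q^2)Z_{12}\succeq0 .
\]
\item If $z\neq\varepsilon$, then $(1-q)Z_{1j}\preceq Z_{2j}\preceq Z_{1j}\preceq[3]Z_{2j}$ for $j=1,2$, and
\[
q^2Z\preceq qAZ\preceq BZ,\qquad q^2Z\preceq qZA\preceq ZB .
\]
If also $z\ne0$, then $qZ_{22}\preceq Z_{12}$.
\item If $z\ne\varepsilon$, then
\[
Z\equiv\mat{q}{1+(|z|+z_1-1)q}{q}{1+(|z|-1)q}\pmod{q^2}.
\]
The entries $Z_{11}$ and $Z_{12}$ are monic of degrees $2\|z\|$ and $d(z)$. The degree of $Z_{22}$ is less than $2\|z\|$, and equals $2\|z\|-3-z_1-z_{|z|}$ if $|z|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction. Let $(r_1,r_2)$ be the first row of $Z$. The first row $(r_1',r_2')$ of $ZA$ satisfies
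\[
r_1'-qr_2'=q^2r_1,\qquad r_1'-q^2r_2'=q(r_1-qr_2)+qr_2 .
\]
The first row of $ZB$ satisfies
\[
r_1'-(q+q^2)r_2'=q^4r_1,\qquad (1-q+q^2)r_2'=(1+q^3)r_1+(1-q+q^2)r_2 .
\]

(b) The row vectors $(q-1,1)$, $(1,-1)$ and $(-1,[3])$ become nonnegative when multiplied on the right by $A$ or $B$. This gives the first inequalities. Each row of $A-qI$ and of $B-qA$ is either nonnegative or equal to $(q,1-q)=q(1,-1)+(0,1)$. This gives the inequalities for $AZ$ and $BZ$, and those for $ZA$ and $ZB$ follow by reversal. For the last one, use $(1,-q)A=(q,1-q)$ and $(1,-q)B\succeq0$.

(c) The congruence follows by induction. The entries of $A$ and $B$ are monic, with degrees $\smat2010$ and $\smat4120$. So when an entry of $Z$ is expanded, the term whose intermediate indices all equal $1$ has strictly the largest degree.
\end{proof}

Given a type $(n,k)$ and $1\le l\le n/2$, put
\[
a_l=l-1+\lfloor lk/n\rfloor,\qquad V_l=\bigl(n-2l,\ k-1-2\lfloor lk/n\rfloor\bigr).
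\]
The sequence $(a_l)$ is strictly increasing.

\begin{proposition}\label{prop:sum}
Let $u,v$ be balanced words of type $(n,k)$. Then
\begin{equation}\label{eq:sum}
f(v)-f(u)=\Phi\sum_{l=1}^{n-1}\epsilon(l)\,\tau_l ,
\end{equation}
where $\tau_l=0$ at the positions that are not flipped. At a flipped position of depth $l$,
\[
\tau_l=q^{2a_l}Z_{22}\quad(l<n/2),\qquad\text{or}\qquad \tau_{n-l}=q^{2a_l}Z_{11}\quad(l\le n/2),
\]
for a balanced word $z$ of type $V_l$ depending on the position.
\end{proposition}

\begin{proof}
By \eqref{eq:J}, $f(\rev x10y)-f(\rev x01y)=\Phi\,e_1^{\mathsf T}\mu_q(\rev x)J\mu_q(y)e_2$. At a position $l<n/2$, Lemma~\ref{lem:chain} gives $y=xz$ and $\|x\|=a_l$. At a position $n-l\ge n/2$, it gives $\rev x=z\rev y$ and $\|y\|=a_l$. In both cases $z$ has type $V_l$. It remains to use $e_1^{\mathsf T}J=e_2^{\mathsf T}$ and $Je_2=e_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
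Let $u,v$ be balanced with $f(u)=f(v)$. By \cite[Proposition 2.3]{LLS}, they have the same type $(n,k)$. By Lemma~\ref{lem:ineq}(c), a nonzero $\tau_l$ with $l\le n/2$ has valuation $2a_l$, and a nonzero $\tau_{n-l}$ with $l<n/2$ has valuation $2a_l+1$. These valuations are pairwise distinct. So the sum \eqref{eq:sum} vanishes only if $\epsilon=0$, that is, if $u=v$.
\end{proof}

\section{Extremal words}\label{sec:ext}

Besides $f$, we use the maps
\[
g(z)=f(z0)=Z_{11}+Z_{12},\qquad h(z)=qZ_{11}+Z_{12}.
\]

\begin{proposition}\label{prop:min}
Let $F$ be one of the maps $f$, $g$, $h$, $w\mapsto f(1w)$ and $w\mapsto g(1w)$.
\begin{enumerate}[\rm(a)]
\item If $u\le v$ are balanced words of the same type, then $F(u)\preceq F(v)$.
\item If $w$ is any word of type $V$, then $F(c(V))\preceq F(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $F(w)=\eta W\xi$, where $\eta$ is $e_1^{\mathsf T}$ or $e_1^{\mathsf T}B$, and $\xi^{\mathsf T}$ is $(0,1)$, $(1,1)$ or $(q,1)$. We claim that
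\[
F(\rev x10y)-F(\rev x01y)=\Phi\,\eta\,\mu_q(\rev x)J\mu_q(y)\,\xi
\]
is $\preceq0$ if $x=p0\cdots$ and $y=p1\cdots$ for some word $p$, and is $\succeq0$ otherwise. If $x$ and $y$ are not compatible, this follows from \eqref{eq:mis}. If $y=xz$ with $z\neq\varepsilon$, then $\eta JZ\succeq0$ by \eqref{eq:J} and \eqref{eq:mis}. If $\rev x=z\rev y$, then $\eta ZJ\xi\succeq0$ by Lemma~\ref{lem:ineq}(a), since $(J\xi)^{\mathsf T}$ is $(1,0)$, $(1,-q)$ or $(1,-q^2)$. This proves the claim, and (a) follows from Lemma~\ref{lem:chain}.

For (b), let $V=(n,k)$ with $0<k<n$, and let $\delta(i)=H_w(i)-ik/n$. We transform $w$ into $c(V)$ in three steps, none of which increases $F$.

Suppose that $\max\delta>0$, and let $i$ be the first position where the maximum is attained. Then $w=\rev x10y$ with $|x|=i-1$. If $x=p0\cdots$ and $y=p1\cdots$, then $\delta(i-r)+\delta(i+r)=2\delta(i)$ for $r=|p|+2$, which contradicts the choice of $i$. So flipping $i$ does not increase $F$. Repeating this, we reach $\delta\le0$.

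Suppose next that $\min\delta<-1$, and let $i$ be the first position where the minimum is attained. Then $w=\rev x01y$, and the case $x=p1\cdots$, $y=p0\cdots$ is excluded in the same way. If $x$ and $y$ were compatible, then $r=\min(i,n-i)$ would give
\[
\delta(i-r)+\delta(i+r)=2\delta(i)+1<\delta(i).
\]
This is impossible because one of the two terms on the left is $0$. So flipping $i$ does not increase $F$. Repeating this, we reach $-1\le\delta\le0$.

Finally, suppose that $\delta$ takes the value $-1$ between two consecutive zeros $a<b$, and write $w_{a+1}\cdots w_b=0t1$. Replacing $t$ by $\rev t$ changes $\delta(i)$ into $-1-\delta(a+b-i)\in(-1,0]$ for $a<i<b$. So the new heights on this interval are those of $c(V)$. In particular $\rev t$ and $t$ are balanced, and $t\le\rev t$. By (a), \eqref{eq:mis} and \eqref{eq:rev},
\[
\mu_q(0\rev t1)-\mu_q(0t1)=\bigl(f(\rev t)-f(t)\bigr)AJB\preceq0 .
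\]
After treating all such intervals, we obtain $c(V)$.
\end{proof}

For $c=c(V)$, put
\[
m(V)=f(c),\qquad G(V)=g(c),\qquad \Delta(V)=f(\rev c)-f(c)=g(\rev c)-g(c).
\]
Since $A\preceq B$, the minimum $F(c(n,k))$ is nondecreasing in $k$. By \eqref{eq:between}, every balanced word $t$ of type $V$ satisfies
\begin{equation}\label{eq:range}
m\preceq f(t)\preceq m+\Delta,\qquad G\preceq g(t)\preceq G+\Delta,\qquad f(\rev t)-f(t)\preceq\Delta ,
\end{equation}
where $m$, $G$ and $\Delta$ are evaluated at $V$.

\begin{proposition}\label{prop:bounds}
Let $V=(n,k)$ be a type.
\begin{enumerate}[\rm(a)]
\item $\Delta(V)\preceq q\,m(V)$ and $2\Delta(V)\preceq G(V)$.
\item If $k\geq1$, then $\Delta(V)\preceq q\,h(z)$ for every word $z$ of type $(n-1,k-1)$.
\item $m(n+1,k)\succeq m(V)$, and $G(n+1,k+b)\succeq q^b(1+q^2)G(V)$ for $b\in\{0,1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (b) we may assume $0<k<n$, since otherwise $\Delta(V)=0$. Write $\rev c(V)=1w0$. As $(AJB)_{12}=0$, \eqref{eq:rev} gives $m(V)=f(0\rev w1)=f(0w1)$. Expanding, we find
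\begin{align*}
\Delta(V)&=q^4W_{11}+q^2[3]W_{12}+qW_{22},\\
q\,m(V)-\Delta(V)&=(q^2+2q^3)W_{11}-q^4W_{12}+(q+q^2)W_{21}\succeq0,\\
q\,h(0w)-\Delta(V)&=q^3(W_{11}-qW_{12})+q^3f(\rev w)\succeq q^3m(n-2,k-1).
\end{align*}
Since $c(V)$ ends with $1$, Lemma~\ref{lem:ineq}(a) gives $2q\,m(V)\preceq G(V)$. This proves (a).

For (b), write $c(n-1,k-1)=0t$. By \eqref{eq:between} we have $w0\le\rev t0$, and so $0w\le0\rev t$. Both words are balanced: the first has a line $(\alpha,0)$ with $\alpha$ slightly less than $k/n$, and the second is a prefix of $0\rev c(n-1,k-1)$. Since $e_1^{\mathsf T}AJ(q,1)^{\mathsf T}=q$, we get
\[
h(0w)\preceq h(0\rev t)=h(0t)+q\bigl(f(\rev t)-f(t)\bigr)\preceq h(z)+q^2m(n-2,k-1).
\]
Combined with the third expansion above, this proves (b).

For (c), note that $c(n+1,k)$ begins with $0$ and $c(n+1,k+1)$ ends with $1$. For every word $z$, Lemma~\ref{lem:ineq} gives
\begin{align*}
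f(0z)&=(q+q^2)Z_{12}+Z_{22}\succeq(1+q^2)f(z),\\
g(z1)&=(1+2q+2q^2+q^3+q^4)Z_{11}+[3]Z_{12}\succeq(q+q^3)g(z).
\end{align*}
Applying the first inequality to $z0$ gives $g(0z)\succeq(1+q^2)g(z)$. We conclude by Proposition~\ref{prop:min}(b).
\end{proof}

\section{Words of the same type}\label{sec:same}

In this section, $u=\pi0u'\sigma$ and $v=\pi1v'\sigma$ are balanced words of type $(n,k)$ as in Theorem~\ref{thmB}(2). The first and last flipped positions are $i=|\pi|+1$ and $n-j$, where $j=|\sigma|+1$. If $u'$ ends with $1$, both are positive. Then $u\le v$, and $f(u)\prec f(v)$ by \eqref{eq:sum}. So we assume that $u'$ ends with $0$, and Lemma~\ref{lem:cross} applies. We prove the following two propositions.

\begin{proposition}\label{prop:same}
If $j\ge i+2$, then $f(u)\prec f(v)$. If $j<i$, then $f(v)\prec f(u)$. If $j\in\{i,i+1\}$, then $f(v)-f(u)$ has lowest nonzero coefficient $1$ and leading coefficient $-1$.
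\end{proposition}

\begin{proposition}\label{prop:one}
If $j=i+1$, then $\mu(u)_{12}<\mu(v)_{12}$. If $j=i$, then $\mu(u)_{12}>\mu(v)_{12}$.
\end{proposition}

The pair $V_l$ is a type for $l<n/2$, and for $l=n/2$ when $k$ is odd. For these values put $G_l=q^{2a_l}G(V_l)$. Put $G_l=0$ for all larger $l$, and let $S_l=\sum_{l'>l}G_{l'}$.

\begin{lemma}\label{lem:tail}
For $l<n/2$,
\[
\tau_l\preceq q^{2a_l}(m+\Delta)(V_l),\qquad \tau_{n-l}\preceq q^{2a_l}(G+\Delta-m)(V_l).
\]
For every $l$, the sum of the $\tau$'s at the positions of depth $l$ is $\preceq2G_l$, and
\[
(q^{-2}+1+q^2)S_l\preceq G_l .
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $Z_{22}\preceq f(z)$, $Z_{11}=g(z)-f(z)$ and \eqref{eq:range}. Their sum is $\preceq2G_l$ by Proposition~\ref{prop:bounds}(a). A flip at $l=n/2$ has $\tau_l=G_l$.

We have $V_l=V_{l+1}+2(1,b)$ and $a_{l+1}=a_l+1+b$ for some $b\in\{0,1\}$. So Proposition~\ref{prop:bounds}(c) gives $G_l\succeq(q^{-1}+q)^2G_{l+1}$. Summing over all indices $\ge l$, we get $G_l+S_l\succeq(q^{-2}+2+q^2)S_l$.
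\end{proof}

\begin{lemma}\label{lem:gain}
\begin{enumerate}[\rm(a)]
\item If $j>i$, every negative position other than $n-j$ has depth greater than $j$. The word $z$ attached to $\tau_i$ has the form $s'ts'$, where $|s'|=j-i$, $\|s'\|=a_j-a_i$, and $t$ is nonempty of type $V_j$. For $1\le r\le j-i$,
\[
\tau_i\succeq q^{2a_j-2r}\mu_q(0^rt0^r)_{22}.
\]
\item If $i>j$, every positive position other than $i$ has depth greater than $i$. For some nonempty word $t$ of type $V_i$,
\[
\tau_{n-j}\succeq q^{2a_i-2}\mu_q(0t0)_{11}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:cross}, the negative positions lie in $(i+j,n-j]$, and in particular $n>2j$. The same lemma gives $\sigma=s=\rev\pi s'$ for some word $s'$. At the flip at $i$, the word $y=\rev\pi z$ begins with $s$ and ends with $\sigma$. So $z$ begins and ends with $s'$, and $|z|=n-2i>2|s'|$. Since $\|\rev\pi\|=a_i$ and $\|\sigma\|=a_j$, we have $\|s'\|=a_j-a_i$, and $t$ has type $V_j$. Finally, use Lemma~\ref{lem:ineq}(b) to replace the $r$ innermost letters on each side of $t$ by $0$'s and to delete the others.

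(b) The argument is symmetric. The positive positions lie in $[i,n-i-j)$, we have $\rev\pi=s=\sigma s'$, and the word attached to $\tau_{n-j}$ is $\rev{s'}\,t\,\rev{s'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:same}]
In the first two cases it suffices, by Theorem~\ref{thmA}, to prove a weak inequality.

Suppose $j\ge i+2$, and take $t$ as in Lemma~\ref{lem:gain}(a). The sum of the $\tau$'s at negative positions is
\[
\preceq2G_j+2S_j\preceq2(1+q^{-2})G_j\preceq q^{2a_j-4}\cdot2(q^2+q^4)(T_{11}+T_{12}).
\]
On the other hand,
\[
\mu_q(00t00)_{22}\succeq(q+2q^2+3q^3+2q^4+q^5)T_{11}+(q+2q^2+2q^3+q^4)T_{12}.
\]
Since $q^4T_{12}\preceq q^3T_{11}$, the term $\tau_i$ dominates that sum, and $f(u)\preceq f(v)$.

Suppose $j<i$, and take $t$ as in Lemma~\ref{lem:gain}(b). The sum of the $\tau$'s at positive positions is
\[
\preceq q^{2a_i}(1+q)m(V_i)+2S_i\preceq q^{2a_i}\bigl((1+q)f(\rev t)+(1+q^2)(T_{11}+T_{12})\bigr).
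\]
On the other hand,
\[
q^{-2}\mu_q(0t0)_{11}\succeq(1+q)^2T_{11}+(1+q)T_{12}+(1+q)f(\rev t).
\]
Since $q^2T_{12}\preceq qT_{11}$, the term $\tau_{n-j}$ dominates that sum, and $f(v)\preceq f(u)$.

Suppose $j\in\{i,i+1\}$. The term of least valuation in \eqref{eq:sum} is $\tau_i$, and its lowest coefficient is $1$. Let $D=2(n+k)-6$. By Lemma~\ref{lem:ineq}(c), a nonzero $\tau_{n-l}$ with $l\le n/2$ is monic of degree $D-2a_l$, while $\tau_l$ has degree less than $D-2a_l$ for $l<n/2$. So $\tau_{n-j}$ has larger degree than all other terms of depth at least $j$. The only remaining term is $\tau_i$ when $j=i+1$. In that case $s'$ is a letter $b$, and
\[
\deg\tau_i=D-2a_i-3-2b=D-2a_j-1 .
\]
Thus the leading coefficient is $\epsilon(n-j)=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
In this proof $q=1$, so $\mu(\rev z)=Z^{\mathsf T}$. The matrices $A$ and $B$ act on the ratio $r=\xi_2/\xi_1$ of a column $\xi$ by
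\[
r\mapsto\frac{1+r}{2+r},\qquad r\mapsto\frac{2+r}{5+2r}.
\]
These maps send $[0,1]$ into $[0,\frac23]$ and preserve the inequality $r>\sqrt2-1$. Hence, for nonempty $z$,
\[
Z_{12}\le\tfrac23Z_{11},\qquad Z_{22}\le Z_{21},\qquad(\sqrt2-1)g(z)<Z_{21}+Z_{22}\le\tfrac23g(z).
\]
It follows that $g(0z)\geq(1+\sqrt2)g(z)$ and $g(z1)\ge3g(z)$, and both inequalities also hold for $z=\varepsilon$. As in Lemma~\ref{lem:tail}, we deduce that $G_{l+1}\le\theta G_l$ with $\theta=3-2\sqrt2$. Thus $2S_l\le(\sqrt2-1)G_l$.

Let $j=i+1$. Since $\Delta\le m$, Lemma~\ref{lem:tail} gives $\tau_{n-j}\le G_j$. So the negative positions contribute at most $G_j+2S_j\le\sqrt2\,G_j$. By Lemma~\ref{lem:gain}(a),
\[
\tau_i\ge\mu(0t0)_{22}=g(t)+T_{21}+T_{22}>\sqrt2\,G_j .
\]

Let $j=i$. Then $\tau_{n-i}=Z_{11}\ge\frac35g(z)\ge\frac35G_i$. If $\Delta(V)\ne0$, then $c(V)$ ends with $1$, so $\Delta(V)\le m(V)\le G(V)/3$ by Lemma~\ref{lem:ineq}(a). Therefore, for $l<n/2$,
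\[
\tau_l\le\tfrac13(G+\Delta)(V_l)\le\tfrac49G_l .
\]
By Lemma~\ref{lem:cross}, the positive positions lie in $[i,n-2i)$. Each of them is either $i$ or $i+1$ and less than $n/2$, or has depth at least $i+2$. They contribute at most
\[
\tfrac49(G_i+G_{i+1})+2S_{i+1}\le\bigl(\tfrac49(1+\theta)+(\sqrt2-1)\theta\bigr)G_i<0.592\,G_i<\tau_{n-i}.\qedhere
\]
\end{proof}

\section{Words of different types}\label{sec:diff}

Among the words of a given length, the degree $d$ determines the type and the last letter. Fix $\pi\in\{\varepsilon,1\}$ and $r\ge1$, and consider the words
\begin{equation}\label{eq:list}
\pi c(r-1,0)0,\quad \pi c(r,1),\quad \pi c(r-1,1)0,\quad \pi c(r,2),\quad\dots,\quad \pi c(r,r).
\end{equation}
Their degrees are consecutive integers, and they exhaust the degrees of the words in $\pi\{0,1\}^r$. By Proposition~\ref{prop:min}(b), each of them minimizes $f$ among the words of $\pi\{0,1\}^r$ of its degree. The same proposition, together with $A\preceq B$, shows that $f$ is nondecreasing along the list.

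For $\pi=\varepsilon$, denote the word of degree $d$ in the list by $w_{r,d}$, where $2r-2\le d\le4r-3$. It is balanced, and it begins with $0$ if $d\le4r-5$. We prove the following two propositions.

\begin{proposition}\label{prop:up}
If $u$ is a balanced word of length $n\ge1$, then $f(u)\preceq f(w_{n+1,d})$ with $d=\max(d(u),2n)$.
\end{proposition}

\begin{proposition}\label{prop:down}
Let $u$ be a balanced word beginning with $0$, and let $v$ be any word beginning with $1$. If $|u|=|v|+1$ and $d(u)<d(v)$, then $f(u)\preceq f(v)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
If $d(u)<2n$, then $u$ is $0^n$ or $0^{n-1}1$, and the result follows from $Ae_2\preceq Be_2\preceq A^2e_2$.

Otherwise, let $(n,k)$ be the type of $u$. The word $v=w_{n+1,d(u)}$ has type $(n+1,k-1)$ and the same last letter as $u$. It can be written $v=01^j0x$ with $x\neq\varepsilon$. The word $v'=1^{j+1}x$ has the same type and last letter as $u$. We show that $\Gamma=f(v)-f(v')$ dominates $f(u)-f(v')$.

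\smallskip\noindent\emph{A lower bound for $\Gamma$.}
Let $Y=B^j$ and $p_j=Y_{11}+(1-q)Y_{12}$, so that $p_j\succeq0$. Then
\[
e_1^{\mathsf T}(AB^jA-B^{j+1})=q^2p_j\,(q-1,1).
\]
Indeed, this holds for $j=0$ and $j=1$, and both sides satisfy the Cayley--Hamilton recurrence of $B$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma=q^2p_j\,(q-1,1)\,\mu_q(x)\,e_2,\qquad (q-1,1)A=q(q^2,1),\qquad (q-1,1)B=q^2(q+q^3,1).
\end{equation}
In particular $\Gamma\succeq0$. If $k=1$, then $u\le10^{n-1}=v'$ and we are done. So assume $k\ge2$. We claim that
\begin{equation}\label{eq:Gamma2}
\Gamma\succeq q^5m(n-2,k-2).
\end{equation}

Suppose $x=0z$. Then $v$ contains $00$. Being a prefix of a power of a Christoffel word, it must begin with $00$. So $j=0$, and $\Gamma\succeq q^5f(z)$ with $z$ of type $(n-2,k-1)$.

Suppose $x=1z$. Lemma~\ref{lem:ineq}(a) gives $p_j\succeq qY_{12}$ and
\[
(1+q^2)p_j-Y_{11}=q^2(Y_{11}-qY_{12})+(1-q+q^2)Y_{12}\succeq0 .
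\]
So $\Gamma\succeq q^5f(1^jz)$, and $1^jz$ has type $(n-2,k-2)$. This proves \eqref{eq:Gamma2}.

If $u$ ends with $0$, we may replace it by $\rev c(n,k)$, which also ends with $0$. Two cases remain.

\smallskip\noindent\emph{Case 1: $u=t1\sigma$ with $\sigma\in\{\varepsilon,0\}$.}
Write $c(|t|,k-1)=w1$. By \eqref{eq:between}, $t1\le1\rev w1$, and both words are balanced. Proposition~\ref{prop:min}, \eqref{eq:J} and \eqref{eq:rev} give
\[
f(u)\preceq f(1\rev w1\sigma)=f(1w1\sigma)+q^4\bigl(f(\rev w)-f(w)\bigr)\preceq f(v')+q^5m(|t|-1,k-2).
\]
As $|t|\le n-1$, we conclude by \eqref{eq:Gamma2} and Proposition~\ref{prop:bounds}(c).

\smallskip\noindent\emph{Case 2: $u=\rev c(n,k)$ ends with $00$.}
Then $2k<n$ and $u=10y0$ for some word $y$. Write $c(n-2,k-1)=0t$. We have $y0\le\rev t0$, so $0y\le0\rev t$, and these last two words are balanced. As before,
\[
f(u)\preceq f(10\rev t0)=f(10t0)+q^2B_{11}\bigl(f(\rev t)-f(t)\bigr)\preceq f(v')+q^2B_{11}\,\Delta(n-3,k-1).
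\]
By Proposition~\ref{prop:bounds}(b), it suffices to find a word $z$ of type $(n-4,k-2)$ such that
\begin{equation}\label{eq:goal}
\Gamma\succeq q^3B_{11}\,h(z).
\end{equation}
The word $v=c(n,k-1)0$ begins with $00$, ends with $10$ and has no factor $11$. In particular $j=0$. Put $P=1+2q+2q^2+q^3+q^4$, so that $BAe_2=(P,[3])^{\mathsf T}$.

Suppose first that $v=000z10$. By \eqref{eq:Gamma},
\[
q^{-3}\Gamma=(q^2,1)Z(P,[3])^{\mathsf T}\succeq q^2PZ_{11}+q^2[3]Z_{12}+(1+q)^2Z_{21},
\]
whereas $B_{11}h(z)=qB_{11}Z_{11}+(q+q^2+q^2[3])Z_{12}$. We have $qB_{11}\preceq q^2P$. Since $z$ is balanced, $f(z)\preceq(1+q)f(\rev z)$ by \eqref{eq:range} and Proposition~\ref{prop:bounds}(a). So $(q+q^2)Z_{12}\preceq(1+q)^2Z_{21}$, and \eqref{eq:goal} holds.

Otherwise $v=0010z0$, where $z$ ends with $1$. We write $z=t1$ for a new word $t$, which is nonempty because $2k<n$. By \eqref{eq:Gamma},
\[
q^{-4}\Gamma=(q+q^2+q^3+q^4+q^5,\ 1+q+q^3)\,T\,(P,[3])^{\mathsf T}.
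\]
Expanding, we find that $q^{-4}\bigl(\Gamma-q^3B_{11}h(z)\bigr)$ equals
\begin{align*}
&\bigl(-1-2q-q^2-q^3-q^4+q^5+q^6+2q^7+q^8+q^9\bigr)T_{11}\\
&+\bigl(1+3q+4q^2+4q^3+4q^4+3q^5+q^6+q^7\bigr)T_{21}\\
&+\bigl(-1-q-q^3+q^5+q^6+q^7\bigr)T_{12}+(1+q+q^3)[3]\,T_{22}.
\end{align*}
This is $\succeq0$, because $T_{11}\preceq[3]T_{21}$, $T_{12}\preceq[3]T_{22}$ and
\[
[3](1+2q+q^2+q^3+q^4)=1+3q+4q^2+4q^3+3q^4+2q^5+q^6 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zero}
Let $u$ be a balanced word of type $(n,k)$ beginning with $0$.
\begin{enumerate}[\rm(a)]
\item If $k\le n-2$, then $f(u)\preceq G(n-1,k)+q^3m(n-2,k)$.
\item If $u$ ends with $1$, then $f(u)\preceq m(n,k)+q^2\Delta(n-2,k-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $c(n-1,k)=0w$. Then $u\le0\rev w0$, and both words are balanced. So
\[
f(u)\preceq f(0\rev w0)=G(n-1,k)+q^2\bigl(f(\rev w)-f(w)\bigr),
\]
and we apply \eqref{eq:range} and Proposition~\ref{prop:bounds}(a).

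(b) Write $u=0t1$ and $c(n,k)=0w1$. Each step of the chain from $c(n,k)$ to $u$ has the form $0\rev x01y1\mapsto0\rev x10y1$, with $x0$ and $y1$ compatible. We compare the increase of $f$ on the whole word with the increase of $g$ on the inner word $\rev x01y$.

If $y=x0z$, these two increases are $\Phi q^{2\|x\|}$ times
\[
q^2\bigl((1+q)Z_{21}+Z_{22}\bigr)\qquad\text{and}\qquad qZ_{11}+qZ_{12}+Z_{21}+Z_{22}.
\]
If $\rev x=z1\rev y$, they are $\Phi q^{2\|y\|}$ times
\[
q^4\bigl((q+q^2)Z_{11}+Z_{21}\bigr)\qquad\text{and}\qquad q^2\bigl([3]Z_{11}+Z_{12}\bigr).
\]
Since $Z_{21}\preceq Z_{11}$, the first increase is in both cases $\preceq q^2$ times the second. Summing over the chain gives $f(u)-m(n,k)\preceq q^2(g(t)-g(w))$, and we apply \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Let $(n,k)$ be the type of $u$. Since $d(v)>d(u)\ge2n-2$, we have $n\geq3$. By the properties of the list \eqref{eq:list} with $\pi=1$, we may assume that $v$ belongs to that list and that $d(v)=d(u)+1$.

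If $u$ ends with $0$, then $v=1y1$ with $y$ of type $(n-3,k)$. Lemma~\ref{lem:zero}(a) and Proposition~\ref{prop:min}(b) give $f(u)\preceq f(0y00)+q^3f(y0)$. Moreover,
\[
f(1y1)-f(0y00)-q^3f(y0)=q^2(Y_{11}-qY_{12})+(q^4+q^5)Y_{11}+q^4Y_{12}+qY_{21}\succeq0 .
\]

If $u$ ends with $1$, then $v=1c(n-3,k)0=1y10$ with $y$ of type $(n-4,k-1)$. We have $\Delta(n-2,k-1)\preceq q\,h(y0)$. This is trivial if $k=1$. For $k\ge2$, it follows from Proposition~\ref{prop:bounds}(b) after changing a $1$ of $y0$ into a $0$. So Lemma~\ref{lem:zero}(b) gives $f(u)\preceq f(0y001)+q^3h(y0)$. Finally,
\begin{align*}
f(1y10)-f(0y001)-q^3h(y0)={}&(q^2+2q^4)(Y_{11}-qY_{12})+q^3(Y_{11}-qY_{21})\\
&+(q+q^2)(Y_{21}-q^2Y_{22})+(q^7+q^8)Y_{11}.
\end{align*}
For $y\notin\{\varepsilon,0\}$, each term is $\succeq0$ by Lemma~\ref{lem:ineq} applied to $y$ and $\rev y$. For $y=\varepsilon$ the sum is $q^2+q^4+q^7+q^8$, and for $y=0$ it is $q^2+q^4+2q^6+q^8+2q^9+q^{10}$.
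\end{proof}

\section{Proofs of Theorems~\ref{thmB} and~\ref{thmC}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (2), including its incomparable cases, was proved in Section~\ref{sec:same}. We prove (1).

If $|u|+u_1>|v|+v_1$, then $|u|\ge|v|$, and hence $d(u)<d(v)$. By Lemma~\ref{lem:ineq}(c), the polynomial $f(v)-f(u)$ is monic, its constant term is $0$, and its coefficient of $q$ is negative.

Now assume $|u|+u_1\le|v|+v_1$. By Theorem~\ref{thmA}, it suffices to show that $f(u)\preceq f(v)$. Let $(n,k)$ be the type of $u$. There are four cases.

If $|v|>n$, repeated use of Proposition~\ref{prop:up} gives $f(u)\preceq f(w_{|v|,d})$ with $d=\max(d(u),2|v|-2)$. Since $d\le d(v)$, we have $f(w_{|v|,d})\preceq f(w_{|v|,d(v)})\preceq f(v)$.

If $|v|<n$, then $|v|=n-1$, $u_1=0$, $v_1=1$ and $d(u)<d(v)$. This is Proposition~\ref{prop:down}.

If $|v|=n$ and $u_1=1$, then $v_1=1$ and $2n\le d(u)<d(v)$. The word $w_{n+1,d(u)}$ is balanced and begins with $0$. So $f(u)\preceq f(w_{n+1,d(u)})\preceq f(v)$ by Propositions~\ref{prop:up} and~\ref{prop:down}.

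If $|v|=n$ and $u_1=0$, then $|v|_1>k$, and it suffices to show that $f(u)\preceq m(n,k+1)$. This is clear if $k=n-1$, since then $u=c(n,k)$. Otherwise write $c(n,k+1)=0y1$. Then
\[
f(0y1)=f(0y0)+q\,\mu_q(0y)_{11}\succeq g(0y)+q^3f(y)\succeq G(n-1,k)+q^3m(n-2,k),
\]
and we conclude by Lemma~\ref{lem:zero}(a).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
We have $f(\varepsilon)=0\prec f(w)$ for $w\neq\varepsilon$, so we may consider two distinct nonempty balanced words. If their polynomials are comparable, the difference has a constant nonzero sign on $(0,\infty)$. If they are not, Theorem~\ref{thmB} shows that the difference has opposite signs near $0$ and near $\infty$. It also shows that the leading coefficient is $\pm1$, so all the roots are algebraic integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $q=1$. For words of the same type, the stated order is the one obtained in Section~\ref{sec:same}. Indeed, in the notation of that section, $u$ comes after $v$ exactly when $u'$ ends with $0$ and $j\le i$.

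Next let $u$ be a balanced word of type $(n,k)$ with $k<n$. We show that $f(u)<m(n,k+1)$, which completes the proof of the first assertion. This is clear for $k=0$. If $k\ge1$, write $c(n,k+1)=x1y$ with $y\ne\varepsilon$. The first row $\eta$ of $\mu(x)$ and the second column $\xi$ of $\mu(y)$ satisfy $\eta_1>\eta_2$ and $\xi_1\ge\xi_2>0$. Since $B-2A=\operatorname{diag}(1,-1)$, we get
\[
m(n,k+1)>2f(x0y)\ge2m(n,k)\ge f(u),
\]
where the last step uses \eqref{eq:range} and Proposition~\ref{prop:bounds}(a).

Thus two distinct balanced words with the same value are nonempty and have different lengths, say $|u|<|v|$. If $d(u)\le d(v)$, then $f(u)\prec f(v)$ by Theorem~\ref{thmB}(1). So $d(u)>d(v)$.
\end{proof}

\section{Conclusion}

Some restriction on $\gamma$ is needed in Corollary~\ref{cor2}, since every incomparable pair in Theorem~\ref{thmB} takes equal values at some positive algebraic integer. An example from \cite{LL} is
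\[
f(100)-f(011)=q-q^2-2q^3-2q^4-3q^5-2q^6-q^7 .
\]
Among positive rational values of $q$, only the integers remain undecided.

At $q=1$, Theorem~\ref{thmC} reduces the conjecture of Lapointe and Reutenauer to the pairs with $|u|<|v|$ and $d(u)>d(v)$. The Christoffel words $u=01^7$ and $v=0^{12}1$, with Markoff numbers $195025$ and $196418$, form such a pair. For every pair of this kind, $f(v)-f(u)$ has leading coefficient $-1$, and our inequalities do not decide whether $1$ is a root. The conjecture of Lapointe and Reutenauer, and with it the uniqueness conjecture, remains open.

\end{document}
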